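\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\RT}{\mathbb{R}\mathrm{T}}
\newcommand{\rbRT}{\mathrm{rb}\mathbb{R}\mathrm{T}}

\title[The model companion for $\R$-trees]
{A short proof of the model companion theorem for $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlisle and Henson proved that the continuous theory of pointed $\R$-trees of radius at most $r$
has a model companion, whose models are the richly branching trees, and that this companion is
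complete, has quantifier elimination, and is stable but not superstable. We give a short proof.
Quantifiers are eliminated by an explicit formula, which replaces an infimum over the tree by a
minimum over one index and two real parameters. The proof uses no saturated models, no
amalgamation and no chains of models.
\end{abstract}

\maketitle

\section{Introduction}

An $\R$-tree is a metric space in which any two points are joined by exactly one arc, this arc
being isometric to a real interval. Complete pointed $\R$-trees of radius at most a fixed $r>0$
are metric structures in the sense of the continuous logic of Ben Yaacov, Berenstein, Henson and
Usvyatsov \cite{BBHU}, and they are the models of a theory $\RT_r$.

The main theorem of Carlisle and Henson \cite{CH} identifies the model companion of $\RT_r$. It is
a theory $\rbRT_r$ with one additional axiom. Its models are exactly the existentially closed models
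of $\RT_r$, and also exactly the complete \emph{richly branching} trees of radius $r$. It is complete
and has quantifier elimination, so it is the model completion of $\RT_r$. (See
\cite[7.8, 7.12, 8.2 and 8.3]{CH}.) We give a new proof of all these statements, which are collected in
Theorem \ref{main}, and then deduce that $\rbRT_r$ is stable but not superstable. The further results of
\cite{CH}, such as those on independence and on the number of models, are not treated here.

The proof in \cite{CH} first constructs a point at distance $r$ from the base point in every branch
of a model. It then shows that saturated models have infinitely many branches at each point nearer to the
base point, embeds finitely spanned trees in such models by induction on their endpoints, and
combines these embeddings to obtain existential closedness. The conclusion is drawn from an
amalgamation theorem for $\R$-trees and continuous versions of the classical criteria for model companions and for
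quantifier elimination. An earlier version of the theorem is in Carlisle's thesis \cite{Ca}. Hanson
\cite[Corollary 2.30]{Ha} has obtained a model companion for $\R$-forests with a binary predicate, by
an argument that passes through ultrapowers.

Our proof rests on two observations. The first is that the distances from a new point to a finite tuple
are described by one index and two real numbers, and that every such description is approximately
realized in \emph{every} model of $\rbRT_r$. Because approximation is enough, we may perturb one of the
numbers so that it avoids finitely many values. After that, the new point has to be placed correctly with respect to only two
points of the tuple, and the tree inequality forces all the other distances. The axiom supplies three
directions, and two points can obstruct at most two of them. This yields quantifier elimination
directly. The second observation is that sending each point to its geodesic from the base point embeds any
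model of $\RT_r$, in one step, in a tree of functions that satisfies $\rbRT_r$.

Several ingredients come from earlier work. Our description of a new point is a coordinate form of
the closest point description in \cite[Lemma 8.4]{CH}. It also parallels the familiar use of a largest
meet in the theory of meet-trees; for that theory see Kaplan, Rzepecki and Siniora \cite{KRS}. The idea of
branching off at a nearby point occurs in the proof of \cite[Lemma 7.10]{CH}. The tree of functions
is a variant of the universal trees of Dyubina and Polterovich \cite[Section 1.1]{DP}; see Mayer, Nikiel
and Oversteegen \cite{MNO} for an earlier construction, and Berestovskii and Plaut \cite{BP} for trees whose points
are paths. No result of \cite{CH} is assumed. The only geometric results we quote are the standard ones in
Fact \ref{facts}.

The sections are arranged as follows.

Sections 2 and 3 recall what we need about $\R$-trees and introduce the two theories. Section 4
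describes the distances from a point to a finite tuple, and Section 5 constructs the trees of functions.

In Section 6 we prove the main theorem. In Section 7 we determine the cardinals in which $\rbRT_r$ is stable.

\section{\texorpdfstring{$\R$}{R}-trees}

In this section we fix notation and state the facts about $\R$-trees that will be used.

The arc from $a$ to $b$ in an $\R$-tree $M$ is written $[a,b]$. A \emph{branch} at $b$ is a connected
component $\beta$ of $M\setminus\{b\}$, and its \emph{height} is $\sup_{y\in\beta}d(b,y)$.

\begin{notation}
In any metric space, the \emph{Gromov product} $(x\cdot y)_w$ is defined by
\[
d(x,y)=d(w,x)+d(w,y)-2(x\cdot y)_w .
\]
In a space with base point $p$ we write $|x|=d(p,x)$ and $x\cdot y=(x\cdot y)_p$. Thus
$0\leq x\cdot y\leq\min\{|x|,|y|\}$. The \emph{radius} of the space is $\sup_x|x|$. In a pointed $\R$-tree,
$\gamma_a(s)$ is the point of $[p,a]$ at distance $s$ from $p$, for $0\leq s\leq|a|$.
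\end{notation}

The basic property of trees is the inequality of $0$-hyperbolicity:
\begin{equation}
\tag{H}\label{H}
(x\cdot y)_w\geq\min\{(x\cdot z)_w,(z\cdot y)_w\}\quad\text{for all }x,y,z.
\end{equation}

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item An $\R$-tree satisfies \eqref{H} for every $w$. A connected metric space that satisfies \eqref{H}
for one $w$ is an $\R$-tree.
\item In an $\R$-tree, points $x,y\neq w$ lie in different branches at $w$ if and only if $(x\cdot y)_w=0$.
\item In a pointed $\R$-tree, for $0\leq s\leq\min\{|a|,|b|\}$ we have $\gamma_a(s)=\gamma_b(s)$ if and only if
$s\leq a\cdot b$.
\item A complete metric space in which every two points have a midpoint is geodesic, and hence connected.
\end{enumerate}
\end{fact}
\begin{proof}
In the survey of Janson \cite{J}, see Theorem 6.1 and Lemmas 6.7 and 6.8 for (1), Lemmas 3.3 and 8.4 for (2), and
Lemmas 3.5 and 3.6 for (3). For (4) see Bridson and Haefliger \cite[I.1.4]{BH}.
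\end{proof}

By \eqref{H}, the least of the numbers $x\cdot y$, $x\cdot z$, $z\cdot y$ occurs at least twice among them.
So a pointed $\R$-tree has the isosceles property:
\begin{equation}
\tag{I}\label{I}
\text{if } x\cdot z\neq z\cdot y,\text{ then } x\cdot y=\min\{x\cdot z,\ z\cdot y\}.
\end{equation}
Also, by the triangle inequality, sliding a point toward $x$ does not increase its products at $x$:
\begin{equation}
\tag{S}\label{S}
\text{if } y'\in[x,y],\text{ then } (y'\cdot z)_x\leq(y\cdot z)_x .
\end{equation}

\section{The theories \texorpdfstring{$\RT_r$ and $\rbRT_r$}{RTr and rbRTr}}

In this section we recall the definitions of Carlisle and Henson \cite{CH}.

Fix $r>0$. The signature has one constant symbol $p$, and its metric takes values in $[0,2r]$. Structures
are metrically complete, and embeddings are the isometric maps that preserve $p$. As in \cite{BBHU}, all continuous
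functions are connectives. Hence a quantifier-free formula is simply a continuous function of the distances
among $p$ and its variables. By truncating its arguments to $[0,2r]$, we regard this function as defined on a
whole Euclidean space.

An \emph{$\inf$-formula} is a quantifier-free formula preceded by finitely many $\inf$ quantifiers. A model $\M$ of a
theory $T$ is \emph{existentially closed} if each $\inf$-formula with parameters in $M$ keeps its value in
every model of $T$ extending $\M$. A theory $S$ is the \emph{model companion} of $T$ if every model of either theory
embeds in a model of the other, and all embeddings between models of $S$ are elementary. It is the
\emph{model completion} if, in addition, any two models of $S$ extending a model $\M$ of $T$ give the same value to
each formula with parameters in $M$.

\begin{definition}
The theory $\RT_r$ has three axioms. They say that $|x|\leq r$ for all $x$, that \eqref{H} holds for all $w$, and that
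\[
\sup_{x,y}\,\inf_z\,\max\big\{|d(x,z)-\tfrac12d(x,y)|,\ |d(y,z)-\tfrac12d(x,y)|\big\}=0.
\]
The theory $\rbRT_r$ is obtained by adding the axiom $\sup_x\psi(x)=0$, where $\psi(x)$ is the $\inf$-formula
\[
\inf_{y_1,y_2,y_3}\max\Big\{\max_k\big|d(x,y_k)-(r-|x|)\big|,\ \max_{k<l}\,2(y_k\cdot y_l)_x\Big\}.
\]
\end{definition}

\begin{definition}\label{rich}
Given a pointed $\R$-tree $M$ of radius at most $r$, let $B$ be the set of points $b$ that have three or more
branches of height at least $r-|b|$. The tree is \emph{richly branching} if $B$ is dense in $M$.
\end{definition}

The next lemma is \cite[Lemma 4.3]{CH}, and its proof is essentially the one given there.

\begin{lemma}\label{models}
A structure satisfies $\RT_r$ if and only if it is a complete pointed $\R$-tree of radius at most $r$.
\end{lemma}
\begin{proof}
Such trees satisfy the axioms by Fact \ref{facts}(1). For the converse, by Fact \ref{facts}(1) and (4) it is enough to
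find a midpoint of any $x,y$ in a model. Put $\ell=d(x,y)$. If the distances from each of $z,z'$ to $x$ and to $y$ are within
$\epsilon$ of $\ell/2$, then $(z\cdot y)_x$ and $(z'\cdot y)_x$ are at least $\ell/2-\epsilon$. By \eqref{H} so is
$(z\cdot z')_x$, whence $d(z,z')\leq4\epsilon$. Approximate midpoints therefore converge to a midpoint as $\epsilon\to0$.
\end{proof}

\section{Distances to a finite tuple}

In this section we determine, up to closure, the possible distances from a point to a finite tuple in a model of
$\rbRT_r$. We begin by showing that one can travel from any point in a direction that almost avoids two given points.

\begin{lemma}\label{avoid}
Let $\M\models\rbRT_r$ and $x,c_1,c_2\in M$. Let $0\leq h\leq r-|x|$ and $\epsilon>0$. Then there is $b\in M$ with
\[
|d(x,b)-h|<\epsilon,\qquad (b\cdot c_1)_x<\epsilon,\qquad (b\cdot c_2)_x<\epsilon .
\]
\end{lemma}
\begin{proof}
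Since $\psi(x)=0$, there are $y_1,y_2,y_3$ with $d(x,y_k)>h-\epsilon$ and with $(y_k\cdot y_l)_x<\epsilon$ for $k\neq l$.
By \eqref{H}, at most one $k$ has $(y_k\cdot c_1)_x\geq\epsilon$, and at most one has $(y_k\cdot c_2)_x\geq\epsilon$.
Choose a remaining $k$, and let $b$ be the point of $[x,y_k]$ at distance $\min\{h,d(x,y_k)\}$ from $x$. By \eqref{S},
this $b$ is as required.
\end{proof}

\begin{definition}
Let $a=(a_0,\dots,a_n)$ be a tuple in a model of $\RT_r$, with $a_0=p$. For a point $b$, write $d(b,a)$ for the
vector $(d(b,a_j))_{0\leq j\leq n}$. A triple $(i,s,t)$ is \emph{admissible} for $a$ if $i\in\{0,\dots,n\}$,
$0\leq s\leq|a_i|$ and $s\leq t\leq r$. For such a triple put
\[
V_a(i,s,t)=\big(\,t+|a_j|-2\min\{s,\ a_i\cdot a_j\}\,\big)_{0\leq j\leq n},
\]
and let $D(a)\subseteq\R^{n+1}$ be the set of all these vectors.
\end{definition}

The picture is that of a point at distance $t$ from $p$ whose geodesic from $p$ leaves $\bigcup_j[p,a_j]$ at
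$\gamma_{a_i}(s)$. Note that $D(a)$ depends only on the distances among the $a_j$.

\begin{proposition}\label{key}
Let $\M\models\rbRT_r$ and let $a=(a_0,\dots,a_n)$ be a tuple in $M$ with $a_0=p$. Then $\{d(b,a)\mid b\in M\}$ is a
dense subset of $D(a)$.
\end{proposition}
\begin{proof}
Given $b$, choose $i$ so that $s=b\cdot a_i$ is largest. For each $j$ we have $b\cdot a_j\leq s$, so two uses of
\eqref{H} give
\[
b\cdot a_j\ \geq\ \min\{s,\ a_i\cdot a_j\}\ \geq\ \min\{s,\ b\cdot a_j\}\ =\ b\cdot a_j .
\]
Hence $d(b,a)=V_a(i,s,|b|)\in D(a)$.

For density, let $(i,s,t)$ be admissible and let $J=\{j\mid a_j\neq p\}$. We may assume that
\[
s\neq a_i\cdot a_j\quad\text{for all } j\in J.
\]
Indeed, this is vacuous if $J$ is empty. Otherwise we can take $i\in J$, because $i\notin J$ forces $s=0$ and
$V_a(i,0,t)$ does not depend on $i$. Then $[0,|a_i|]$ contains numbers $s'$ arbitrarily near $s$ that avoid the finitely many
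values $a_i\cdot a_j$, and $V_a(i,s',\max\{s',t\})$ tends to $V_a(i,s,t)$ as $s'\to s$.

Let $\epsilon>0$ be smaller than $|s-a_i\cdot a_j|$ for all $j\in J$. Take $b$ from Lemma \ref{avoid}, applied with
$x=\gamma_{a_i}(s)$, $c_1=p$, $c_2=a_i$ and $h=t-s$. By the definition of the Gromov product at $x$,
\begin{align*}
|b|&=s+d(x,b)-2(b\cdot p)_x,\\
d(b,a_i)&=(|a_i|-s)+d(x,b)-2(b\cdot a_i)_x,
\end{align*}
and so $b\cdot a_i=s-(b\cdot p)_x+(b\cdot a_i)_x$. Thus $|b|$ is within $3\epsilon$ of $t$, and $b\cdot a_i$ is within
$\epsilon$ of $s$. In particular $b\cdot a_i\neq a_i\cdot a_j$ for $j\in J$, so \eqref{I} gives
\[
b\cdot a_j=\min\{b\cdot a_i,\ a_i\cdot a_j\}.
\]
This also holds for $j\notin J$, when both sides are $0$. Therefore each $d(b,a_j)=|b|+|a_j|-2(b\cdot a_j)$ is within
$5\epsilon$ of the $j$th coordinate of $V_a(i,s,t)$.
\end{proof}

\section{Models of \texorpdfstring{$\rbRT_r$}{rbRTr}: Trees of functions}

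In this section we embed every model of $\RT_r$ in a model of $\rbRT_r$. The metric below and the proof of its
completeness follow Dyubina and Polterovich \cite{DP}. They use functions that are piecewise constant from the right. We allow all
functions, so that a geodesic is itself a point of the tree.

\begin{definition}
For a set $C$, let $F(C)$ consist of all functions $f\colon[0,t)\to C$ with $0\leq t\leq r$. Its base point $p$ is the
empty function. Write $|f|=t$, let $f\cdot g$ be the largest $s\leq\min\{|f|,|g|\}$ such that $f$ and $g$ agree on
$[0,s)$, and put $d(f,g)=|f|+|g|-2(f\cdot g)$.
\end{definition}

This agrees with our earlier notation, since $d(p,f)=|f|$ and $(f\cdot g)_p=f\cdot g$.

\begin{lemma}\label{functions}
If $C$ has at least three elements, then $F(C)\models\rbRT_r$. Every model of $\RT_r$ embeds in such an $F(C)$.
\end{lemma}
\begin{proof}
Clearly $d$ is symmetric and vanishes exactly on the diagonal, and $f\cdot g\geq\min\{f\cdot h,\ h\cdot g\}$. Adding the inequality
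$|h|\geq\max\{f\cdot h,\ h\cdot g\}$ gives $f\cdot g+|h|\geq f\cdot h+h\cdot g$, which is the triangle inequality.
The restrictions of $f$ form a path from $p$ to $f$. So $F(C)$ is an $\R$-tree by Fact \ref{facts}(1), and its radius is $r$.

If $(f_n)$ is a Cauchy sequence, then $|f_n|$ and $f_m\cdot f_n$ tend to a common limit $t$. For each $s<t$, the restrictions of the
$f_n$ to $[0,s)$ are eventually equal. They define a function on $[0,t)$, which is the limit of $(f_n)$. Hence
$F(C)\models\RT_r$ by Lemma \ref{models}.

Given $f$, extend it to $[0,r)$ by three different constants, obtaining $y_1,y_2,y_3$. Then $d(f,y_k)=r-|f|$ and
$d(y_k,y_l)=2(r-|f|)$ for $k\neq l$. Thus $\psi(f)=0$.

Finally, let $\M\models\RT_r$ and take $C\supseteq M$. For $a\in M$, let $f_a$ be the restriction of $\gamma_a$ to
$[0,|a|)$. Then $|f_a|=|a|$, and $f_a\cdot f_b=a\cdot b$ by Fact \ref{facts}(3). So $a\mapsto f_a$ is an embedding.
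\end{proof}

\section{The model companion of \texorpdfstring{$\RT_r$}{RTr}}

In this section we prove the theorem of Carlisle and Henson.

\begin{theorem}\label{main}
Let $r>0$.
\begin{enumerate}
\item The theory $\rbRT_r$ has quantifier elimination and is complete.
\item It is the model companion, and indeed the model completion, of $\RT_r$.
\item Its models are exactly the existentially closed models of $\RT_r$.
\item Its models are exactly the complete richly branching pointed $\R$-trees of radius $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $x=(x_0,\dots,x_n)$, where $x_0$ is $p$ and the other entries are variables, and let $\delta(x)$ be the matrix
$(d(x_i,x_j))_{i,j}$. A quantifier-free formula in $x$ and one more variable $y$ has the form $u(\delta(x),d(y,x))$ with
$u$ continuous. By Proposition \ref{key}, every model of $\rbRT_r$ satisfies
\[
\inf_y\,u\big(\delta(x),d(y,x)\big)\ =\ \min_{(i,s,t)\text{ admissible}}u\big(\delta(x),V_x(i,s,t)\big).
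\]
On the right, substitute $s=\lambda|x_i|$ and $t=s+\mu(r-s)$. The minimum is then taken over $(i,\lambda,\mu)$ in the
fixed compact set $\{0,\dots,n\}\times[0,1]^2$, and the quantity being minimized is jointly continuous in $\delta(x)$ and
$(i,\lambda,\mu)$. So the right side is a continuous function of $\delta(x)$, that is, a quantifier-free formula. The same
holds for $\sup_y$, with a maximum on the right. By induction, every formula is equivalent in $\rbRT_r$ to a quantifier-free one.

In particular every sentence is equivalent to a function of $d(p,p)=0$. Since $\rbRT_r$ has models by
Lemma \ref{functions}, it is complete.

(2) Every model of $\rbRT_r$ is a model of $\RT_r$, and Lemma \ref{functions} gives the embeddings in the other direction.
The remaining requirements follow from (1), since embeddings preserve the values of quantifier-free formulas.

(3) Suppose $\M\models\rbRT_r$ and $\M\subseteq\n\models\RT_r$. By Lemma \ref{functions}, extend $\n$ to
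$\n'\models\rbRT_r$. For an $\inf$-formula $\chi$ with parameters in $M$ we have $\chi^{\M}\geq\chi^{\n}\geq\chi^{\n'}$, and
the outer terms are equal by (1). So $\M$ is existentially closed. Conversely, an existentially closed $\M$ has an
extension satisfying $\rbRT_r$. The $\inf$-formula $\psi$ vanishes identically there, and hence also in $\M$.

(4) Let $M$ be complete and richly branching, so that $\M\models\RT_r$ by Lemma \ref{models}. As $\psi$ is continuous, it
suffices to show that $\psi(b)=0$ for $b$ in the dense set $B$ of Definition \ref{rich}. If $|b|=r$, take $y_1=y_2=y_3=b$.
Otherwise let $0<h<r-|b|$. Choose points in three different branches at $b$, each at distance at least $h$ from $b$, and slide
them toward $b$ until that distance is $h$. Their pairwise products at $b$ vanish, by Fact \ref{facts}(2) and \eqref{S}. So
$\psi(b)\leq r-|b|-h$, which can be made arbitrarily small.

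Conversely, let $\M\models\rbRT_r$. It is a complete $\R$-tree by Lemma \ref{models}, and its radius is $r$ because $\psi(p)=0$.

First, every branch $\beta$ at any point $b$ has height at least $r-|b|$. To see this, take $c\in\beta$ and
$0<\epsilon<d(b,c)$. Lemma \ref{avoid}, applied at $c$, gives $y$ with $d(c,y)>r-|c|-\epsilon$ and $(y\cdot b)_c<\epsilon$. Then
$(y\cdot c)_b=d(b,c)-(y\cdot b)_c>0$, so $y\in\beta$ by Fact \ref{facts}(2). Moreover,
\[
d(b,y)>d(b,c)+r-|c|-3\epsilon\geq r-|b|-3\epsilon .
\]

It remains to find points with three branches near any given $a$. Since $p$ is not isolated, we may assume $a\neq p$. Let
$0<s<|a|$. By Proposition \ref{key} for the tuple $(p,a)$ and the triple $(1,s,r)$, there is $y$ with $|y|$ as near $r$, and
$\sigma=y\cdot a$ as near $s$, as we wish. In particular we can have $0<\sigma<\min\{|a|,|y|\}$. By Fact \ref{facts}(3), the point
$b=\gamma_a(\sigma)=\gamma_y(\sigma)$ has the positive distances $\sigma$, $|a|-\sigma$, $|y|-\sigma$ from $p,a,y$. The pairwise
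products of $p,a,y$ at $b$ are therefore $0$, so these points lie in three different branches at $b$. Finally,
$d(a,b)=|a|-\sigma$ is as small as we wish when $s$ is near $|a|$.
\end{proof}

\section{Stability of \texorpdfstring{$\rbRT_r$}{rbRTr}}

In this section we recover \cite[Theorem 8.10]{CH}. The distance between two types in $S_1(A)$ is the infimum of the distances
between their realizations. A theory is \emph{$\kappa$-stable} if $S_1(A)$ has density character at most $\kappa$ whenever $A$
has cardinality at most $\kappa$. It is \emph{stable} if this holds for some infinite $\kappa$, and \emph{superstable} if it holds
for all sufficiently large $\kappa$. For the lower bound we use the branching configuration of Carlisle and Henson, written
inside $F(\kappa)$.

\begin{theorem}
For infinite $\kappa$, the theory $\rbRT_r$ is $\kappa$-stable exactly when $\kappa^\omega=\kappa$. Hence it is stable and is not superstable.
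\end{theorem}
\begin{proof}
Let $A$ have cardinality at most $\kappa$; we may assume $p\in A$. By quantifier elimination, the type of $b$ over $A$ is
determined by $|b|$ and the numbers $b\cdot a$ for $a\in A$. Choose $a_n\in A$ so that $s_n=b\cdot a_n$ tends to
$\sup_{a\in A}b\cdot a$. For each $a\in A$, \eqref{H} gives
\[
b\cdot a\ \geq\ \min\{s_n,\ a_n\cdot a\}\ \geq\ \min\{s_n,\ b\cdot a\}\ \longrightarrow\ b\cdot a .
\]
So the type is determined by $|b|$ and the sequence $(a_n,s_n)$, and there are at most $\kappa^\omega$ types over $A$.

For the lower bound, fix $0=t_0<t_1<\cdots$ with limit $r/2$. For $\eta\colon\omega\to\kappa$, let $f_\eta\in F(\kappa)$ take
the value $\eta(n)$ on $[t_n,t_{n+1})$ and the value $0$ on $[r/2,r)$. The set $A$ of all restrictions of these functions to the
intervals $[0,t_n)$ has cardinality $\kappa$. Suppose $\eta$ and $\eta'$ first differ at $n$, and let $a\in A$ be the restriction of $f_\eta$
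to $[0,t_{n+1})$. If $b,b'$ realize the types of $f_\eta,f_{\eta'}$ over $A$, then $b\cdot a=t_{n+1}$ and $b'\cdot a=t_n$. By
\eqref{I} we get $b\cdot b'=t_n$, so $d(b,b')=2r-2t_n>r$. Thus $S_1(A)$ has density character at least $\kappa^\omega$.

The last assertion follows because $\kappa^\omega=\kappa$ holds for $\kappa=2^\omega$ and fails for every $\kappa$ of countable cofinality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with
Applications to Algebra and Analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315--427.

\bibitem{BP}
V.~N.~Berestovskii and C.~P.~Plaut, \emph{Covering $\R$-trees, $\R$-free groups, and dendrites}, arXiv:0904.3767.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

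\bibitem{Ca}
S.~Carlisle, \emph{Model Theory of Real-Trees and Their Isometries}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2009.

\bibitem{CH}
S.~Carlisle and C.~W.~Henson, \emph{Model theory of $\R$-trees}, J. Log. Anal. 12 (2020); arXiv:1810.00242. Numbering refers to the
revision of February 2, 2021.

\bibitem{DP}
A.~Dyubina and I.~Polterovich, \emph{Explicit constructions of universal $\R$-trees and asymptotic geometry of hyperbolic spaces},
Bull. London Math. Soc. 33 (2001), 727--734; arXiv:math/9904133.

\bibitem{Ha}
J.~Hanson, \emph{A simple continuous theory}, arXiv:2306.14324.

\bibitem{J}
S.~Janson, \emph{Real trees}, arXiv:2303.07920.

\bibitem{KRS}
I.~Kaplan, T.~Rzepecki and D.~Siniora, \emph{On the automorphism group of the universal homogeneous meet-tree}, arXiv:1904.05144.

\bibitem{MNO}
J.~C.~Mayer, J.~Nikiel and L.~G.~Oversteegen, \emph{Universal spaces for $\R$-trees}, Trans. Amer. Math. Soc. 334 (1992), 411--432.

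\end{thebibliography}

\end{document}
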